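\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\reg}{reg}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[An exchange argument for cover ideals of simplicial trees]{An exchange argument for powers of vertex cover ideals of simplicial trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

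\begin{abstract}
In 2022, H\`a and Van Tuyl asked whether every power of the vertex cover ideal of a simplicial tree is componentwise linear. In 2023, Bijender, Kumar and Kumar showed that these powers have linear quotients, by proving that certain hypergraphs built from weighted trees are vertex decomposable. We give short proofs of both theorems. Once the vertices are suitably numbered, moving one unit of a cover from one vertex to another shows that increasing lexicographic order gives linear quotients. The same move produces the shedding vertices.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\mathbb{K}[x_1,\dots,x_n]$, where $\mathbb{K}$ is any field, and let $\Delta$ be a simplicial complex on $\{1,\dots,n\}$ with facets $F_1,\dots,F_t$. Its \emph{facet ideal} $I(\Delta)$ is generated by the monomials $\prod_{i\in F_r}x_i$. The Alexander dual of $I(\Delta)$ is the \emph{vertex cover ideal}
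\[
J(\Delta)=\wp_{F_1}\cap\dots\cap\wp_{F_t},\qquad\text{where }\wp_F=\langle x_i:i\in F\rangle .
\]
Componentwise linearity of $J(\Delta)$ is of interest because, by a theorem of Herzog and Hibi \cite{HH}, it is equivalent to $S/I(\Delta)$ being sequentially Cohen--Macaulay.

Faridi \cite{Faridi04} established this property for simplicial trees, and Van Tuyl and Villarreal \cite{VTV} strengthened it to shellability. For powers, Herzog, Hibi and Ohsugi \cite{HHO} conjectured componentwise linearity in the case of chordal graphs, and H\`a and Van Tuyl \cite{HVT} raised the same question for simplicial trees. Bijender, Kumar and Kumar answered the latter question with the following theorem \cite[Theorem 1.1]{BKK}. Connectedness plays no role in our proof, so we state it for forests.

\begin{thm}\label{Th-Powers}
If $\Delta$ is a simplicial forest and $k\ge1$, then $J(\Delta)^k$ has linear quotients. In particular, $J(\Delta)^k$ is componentwise linear.
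\end{thm}

They deduce this from a stronger result \cite[Theorem 3.6]{BKK}: for arbitrary positive weights $\bk=(k_1,\dots,k_t)$, a hypergraph $\cH(\bk)$ that encodes the polarization of $\bigcap_r\wp_{F_r}^{k_r}$ is vertex decomposable. Their proof tracks the edges of $\cH(\bk)$ through recursively defined strings of deletions and contractions, and takes seven lemmas. Shellability, Alexander duality and depolarization then lead back to $J(\Delta)^k$.

We prove both results from one fact that is also the starting point of \cite{BKK}, the existence of a good leaf order \cite{HHTZ}. Theorem \ref{Th-Main}(a) gives linear quotients for all weights, in an explicit order that does not depend on the weights. Its proof is a direct comparison of two generators, with no induction, polarization or duality. Theorem \ref{Th-Main}(b) is the vertex decomposability of $\cH(\bk)$, which is no longer needed for Theorem \ref{Th-Powers}. There we choose the shedding vertex much as in \cite{BKK}, but describe the independent sets by inequalities. Links and deletions then only change the constants in those inequalities, and no edges have to be tracked.

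Several ingredients come from earlier work. The numbering in Lemma \ref{L-Order} is the greedy, or $\Gamma$-free, form of a totally balanced matrix, due to Hoffman, Kolen and Sakarovitch \cite{HKS} and Lubiw \cite{Lubiw}. Deriving linear quotients from an exchange property is a method familiar from polymatroidal and weakly polymatroidal ideals \cite{HT,MM}. Qureshi and Bandari \cite{QB} applied it to special weighted forests, and Hang, Hien and Vu \cite{HHV} use tight facets and exchanges when the facets are intervals of a fixed length. The shedding argument is modelled on Woodroofe's observation that a vertex of a graph which dominates a neighbour is a shedding vertex \cite{Woodroofe}.

The closest recent work is that of Namiq \cite[Proposition 5.3]{Namiq}, who also proves Theorem \ref{Th-Powers} for forests and obtains the equality of ordinary and symbolic powers by colouring. Our Lemma \ref{L-Symbolic} uses a variant of that colouring. We have seen only excerpts of his proof, so we cannot compare his argument for linear quotients with ours, and we claim no priority over it. His statement covers neither unequal weights nor vertex decomposability. For Theorem \ref{Th-Main}(b), the only earlier proof we know is the one in \cite{BKK}.

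Having a linear resolution does not in general pass from a monomial ideal to its square \cite{Sturmfels}. For cover ideals of trees it passes to all powers, and we end by recovering the precise statement \cite[Theorem 1.2]{BKK}.

\begin{thm}\label{Th-Linear}
For a simplicial tree $\Delta$ and any fixed $k\ge 1$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item the resolution of $J(\Delta)^k$ is linear;
\item $\Delta$ is unmixed;
\item the ring $S/I(\Delta)$ is Cohen--Macaulay;
\item $\Delta$ is grafted in the sense of \cite{Faridi05}.
\end{enumerate}
Thus if one power of $J(\Delta)$ has a linear resolution, then all of them do.
\end{thm}

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\mathbb{N}=\{0,1,2,\dots\}$, and we denote the unit vectors of $\mathbb{Z}^n$ by $\be_i$. For $\ba\in\mathbb{N}^n$ and $F\subseteq[n]$, put $x^{\ba}=\prod_i x_i^{a_i}$ and $\ba(F)=\sum_{i\in F}a_i$. The coordinatewise order is written $\ba\le\bb$. The lexicographic order is written $\ba\prec\bb$, meaning that $a_i<b_i$ at the least index $i$ where $\ba$ and $\bb$ differ. Note that $\ba\le\bb$ implies $\ba\preceq\bb$.

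Throughout, $\Delta$ has non-empty facets $F_1,\dots,F_t$ whose union is $[n]$.

\begin{defn}
A facet $F$ is a \emph{leaf} of a collection of facets if it is the only member, or if some other member $G$ contains $F\cap H$ for all members $H\ne F$. We call $\Delta$ a \emph{forest} if every non-empty collection of its facets has a leaf, and a \emph{tree} if it is also connected. A \emph{vertex cover} is a set meeting every facet, and $\Delta$ is \emph{unmixed} if its minimal vertex covers all have the same size.
\end{defn}

\begin{defn}
Let $\bk\in\mathbb{Z}^t$. A \emph{$\bk$-cover} is a vector $\ba\in\mathbb{N}^n$ with $\ba(F_r)\ge k_r$ for all $r\in[t]$. The facet $F_r$ is \emph{tight} for $\ba$ if $\ba(F_r)=k_r$. For $\bk\in\mathbb{N}_{>0}^t$, put
\[
J_{\bk}=\wp_{F_1}^{k_1}\cap\dots\cap\wp_{F_t}^{k_t}.
\]
\end{defn}

Thus $x^{\ba}\in J_{\bk}$ exactly when $\ba$ is a $\bk$-cover, and the minimal generators of $J_{\bk}$ correspond to the $\bk$-covers that are minimal under $\le$. The ideal $J_{(k,\dots,k)}$ is the \emph{symbolic power} $J(\Delta)^{(k)}$.

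\begin{defn}
A monomial ideal has \emph{linear quotients} with respect to an order $u_1,\dots,u_m$ of its minimal generators if each $\langle u_1,\dots,u_{p-1}\rangle:u_p$ is generated by variables. A graded ideal is \emph{componentwise linear} if, for each $d$, its forms of degree $d$ generate an ideal with a linear resolution.
\end{defn}

\begin{rmk}\label{R-CL}
An ideal with linear quotients is componentwise linear \cite[Theorem 8.2.15]{HBook}. The order need not be increasing in degree; see also \cite{JZ}. The regularity of a componentwise linear ideal is the largest degree of a minimal generator \cite[Corollary 8.2.14]{HBook}.
\end{rmk}

\begin{defn}
For a simplicial complex $\cD$ and an element $v$ of its ground set, put
\[
\del_{\cD}(v)=\{W\in\cD:v\notin W\},\qquad
\link_{\cD}(v)=\{W\in\del_{\cD}(v):W\cup\{v\}\in\cD\}.
\]
A vertex $v$ is a \emph{shedding vertex} if no face of the link is a facet of the deletion. The complex is \emph{vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or if it has a shedding vertex whose link and deletion are vertex decomposable. A hypergraph is vertex decomposable if its \emph{independence complex}, formed by the sets of vertices that contain no edge, is vertex decomposable.
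\end{defn}

A cone over a vertex decomposable complex is vertex decomposable: coning preserves simplices and shedding vertices, and it commutes with links and deletions.

\section{Powers of the vertex cover ideal of a simplicial forest}

From now on $\Delta$ is a forest. We begin by numbering its facets and vertices.

\begin{rmk}\label{R-GoodLeaf}
By \cite[Corollary 3.4]{HHTZ}, a forest has a \emph{good leaf order}. That is, its facets can be numbered so that, for each $r$, the sets $F_r\cap F_s$ with $s>r$ form a chain under inclusion.
\end{rmk}

\begin{lem}\label{L-Order}
The facets and vertices of $\Delta$ can be numbered so that, whenever $r\le s$ and $i\le j$,
\begin{equation}\label{EQ}
i,j\in F_r\ \text{ and }\ i\in F_s\quad\Longrightarrow\quad j\in F_s.
\end{equation}
\end{lem}

\begin{proof}
Take a good leaf order, give each vertex the value $w(i)=\sum_{q:\,i\in F_q}2^q$, and number the vertices so that $w(1)\le\dots\le w(n)$. Suppose that \eqref{EQ} fails. Then $s>r$, and $F_r\cap F_s$ contains $i$ but not $j$. By the chain condition, every $F_q$ with $q>s$ that contains $j$ also contains $i$. Hence $w(i)-w(j)\ge 2^s-\sum_{q<s}2^q>0$, which contradicts $i\le j$.
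\end{proof}

We fix such a numbering, and recall the hypergraph introduced in \cite{BKK}.

\medskip
\noindent\textbf{Construction.}
Let $\bk\in\mathbb{N}_{>0}^t$. The vertices of $\cH(\bk)$ are the symbols $x_{i,f}$ with $i\in[n]$ and $1\le f\le\max\{k_r:i\in F_r\}$. Its edges are the sets
\[
\{x_{i,f_i}:i\in F_r\},\qquad\text{where } r\in[t],\quad f_i\ge1,\quad \sum_{i\in F_r}(f_i-1)<k_r .
\]

\begin{thm}\label{Th-Main}
Let $\bk\in\mathbb{N}_{>0}^t$.
\begin{enumerate}[(a)]
\item The ideal $J_{\bk}$ has linear quotients when its minimal generators are listed in increasing lexicographic order of their exponents.
\item The hypergraph $\cH(\bk)$ is vertex decomposable.
\end{enumerate}
\end{thm}

The two parts are proved independently of each other.

\begin{proof}[Proof of Theorem \ref{Th-Main}(a)]
Let $\bb$ be a minimal $\bk$-cover, and let
\[
Q=\langle x^{\ba}:\ba\text{ is a minimal $\bk$-cover and }\ba\prec\bb\rangle:x^{\bb}.
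\]
The ideal $Q$ is generated by the monomials $x^{\ba}/\gcd(x^{\ba},x^{\bb})$. So for each such $\ba$ it suffices to find $j$ with $a_j>b_j$ and $x_j\in Q$.

Let $i$ be the first index where $\ba$ and $\bb$ differ, so that $b_i>a_i\ge0$. As $\bb-\be_i$ is not a $\bk$-cover, some facet containing $i$ is tight for $\bb$. Let $F_r$ be the first one. Since $\ba(F_r)\ge k_r=\bb(F_r)$ and $a_i<b_i$, there is $j\in F_r$ with $a_j>b_j$, and $j>i$ by the choice of $i$. By \eqref{EQ}, every facet that is tight for $\bb$ and contains $i$ also contains $j$. Therefore $\bb-\be_i+\be_j$ is a $\bk$-cover. Choose a minimal $\bk$-cover $\bc\le\bb-\be_i+\be_j$. Then $\bc\prec\bb$ because $i<j$, and $x^{\bc}$ divides $x_jx^{\bb}$. Hence $x_j\in Q$.
\end{proof}

\begin{exmp}
The facets $F_1=\{1,2\}$, $F_2=\{2,3,4\}$, $F_3=\{4,5\}$ satisfy \eqref{EQ}. For $\bk=(1,1,1)$ the generators are listed as
\[
x_2x_5,\quad x_2x_4,\quad x_1x_4,\quad x_1x_3x_5,
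\]
and the successive colon ideals are $\langle x_5\rangle$, $\langle x_2\rangle$ and $\langle x_2,x_4\rangle$. For $x^{\ba}=x_2x_5$ and $x^{\bb}=x_1x_4$, the proof replaces $x_1$ by $x_2$. Qureshi and Bandari \cite{QB} observed that neither variable of $x_1x_4$ can be replaced by $x_5$. So the incoming variable cannot be prescribed, and the proof lets the first tight facet select it.
\end{exmp}

For part (b) we use a larger family of complexes. For $\bh\in\mathbb{N}^n$, let $X_{\bh}=\{x_{i,f}:i\in[n],\ 1\le f\le h_i\}$. For $W\subseteq X_{\bh}$, define $\ba^W\in\mathbb{N}^n$ by letting $a^W_i$ be the largest $m\in\{0,\dots,h_i\}$ such that none of $x_{i,1},\dots,x_{i,m}$ lies in $W$. For $\bk\in\mathbb{Z}^t$, put
\[
\cD(\bh,\bk)=\{W\subseteq X_{\bh}:\ba^W\text{ is a $\bk$-cover}\}.
\]
This family is closed under taking subsets. It is non-empty exactly when $\bh=\ba^{\emptyset}$ is a $\bk$-cover.

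\begin{lem}\label{L-VD}
If $\bk\in\mathbb{Z}^t$ and $\bh$ is a $\bk$-cover, then $\cD=\cD(\bh,\bk)$ is vertex decomposable.
\end{lem}

\begin{proof}
We use induction on $h_1+\dots+h_n$. If no $k_r$ is positive, as must be the case when $\bh=0$, then $\cD$ is the simplex on $X_{\bh}$. Otherwise let $r$ be the least index with $k_r>0$. Since $\bh(F_r)>0$, there is a largest $j\in F_r$ with $h_j>0$. Put $v=x_{j,1}$.

\emph{The deletion.} For sets $W$ that avoid $v$, renaming each $x_{j,f}$ as $x_{j,f-1}$ lowers $a^W_j$ by one. This identifies $\del_{\cD}(v)$ with $\cD(\bh-\be_j,\bk')$, where $k'_s=k_s-1$ if $j\in F_s$ and $k'_s=k_s$ otherwise. As $\bh-\be_j$ is a $\bk'$-cover, the deletion is vertex decomposable by induction. If $\{v\}\notin\cD$, then $\cD$ equals the deletion and we are done. So assume that $\{v\}\in\cD$, which says that $\bh-h_j\be_j$ is a $\bk$-cover.

\emph{The link.} A set $W$ containing $v$ has $a_j^W=0$, whichever of $x_{j,2},\dots,x_{j,h_j}$ it contains. Thus $\link_{\cD}(v)$ is obtained from $\cD(\bh-h_j\be_j,\bk)$ by coning with these $h_j-1$ vertices, and it is vertex decomposable by induction.

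\emph{The shedding condition.} Let $W\in\link_{\cD}(v)$ and $\ba=\ba^{W\cup\{v\}}$. Then $\ba$ is a $\bk$-cover with $a_j=0$. As $k_r>0$, some $i\in F_r\setminus\{j\}$ has $a_i>0$. Since $h_i\ge a_i$, the choice of $j$ gives $i<j$. By \eqref{EQ} and the choice of $r$, every facet $F_s$ with $k_s>0$ that contains $i$ also contains $j$. Therefore $\ba-\be_i+\be_j$ is a $\bk$-cover. The set $W'=W\cup\{x_{i,a_i}\}$ properly contains $W$, avoids $v$, and satisfies $\ba^{W'}\ge\ba-\be_i+\be_j$. Hence $W'\in\del_{\cD}(v)$, and $W$ is not a facet of the deletion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-Main}(b)]
Put $h_i=\max\{k_r:i\in F_r\}$. Then $\bh$ is a $\bk$-cover and $X_{\bh}$ is the vertex set of $\cH(\bk)$. If $W\subseteq X_{\bh}$ contains an edge $\{x_{i,f_i}:i\in F_r\}$, then $\ba^W(F_r)\le\sum_{i\in F_r}(f_i-1)<k_r$. Conversely, suppose that $\ba^W(F_r)<k_r$. Then each $i\in F_r$ has $a_i^W<h_i$, so $x_{i,a_i^W+1}\in W$, and these vertices form an edge. The independence complex of $\cH(\bk)$ is therefore $\cD(\bh,\bk)$, and Lemma \ref{L-VD} applies.
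\end{proof}

It remains to pass from symbolic to ordinary powers. The next lemma is due to Herzog, Hibi, Trung and Zheng \cite[Corollaries 1.6 and 3.3]{HHTZ}, and \cite{BKK} quotes it from there. We include a proof because \eqref{EQ} gives one quickly; compare \cite[Proposition 5.3]{Namiq}.

\begin{lem}\label{L-Symbolic}
For all $k\ge1$, we have $J(\Delta)^k=J(\Delta)^{(k)}$.
\end{lem}

\begin{proof}
The inclusion $\subseteq$ is clear. Let $u=x_{i_1}\cdots x_{i_d}\in J(\Delta)^{(k)}$ with $i_1\ge\dots\ge i_d$, and let $T_r$ consist of the first $k$ positions $p$ with $i_p\in F_r$. If $p\in T_r\cap T_s$ and $r\le s$, then \eqref{EQ} shows that every position of $T_r$ before $p$ lies in $T_s$. Taking the largest $s$ with $p\in T_s$, we see that at most $k-1$ earlier positions share a set $T_r$ with $p$. Hence we can colour the positions $1,\dots,d$ in turn with $k$ colours so that no colour is repeated within any $T_r$. Each $T_r$ then has all $k$ colours. So for each colour, the product of the $x_{i_p}$ of that colour lies in every $\wp_{F_r}$, and thus in $J(\Delta)$. Multiplying these $k$ products gives $u\in J(\Delta)^k$.
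\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-Powers}]
By Lemma \ref{L-Symbolic}, $J(\Delta)^k=J_{(k,\dots,k)}$. This ideal has linear quotients by Theorem \ref{Th-Main}(a), and it is componentwise linear by Remark \ref{R-CL}.
\end{proof}

The regularity formula of \cite{BKK} also follows.

\begin{thm}\label{Th-Reg}
If $d$ is the largest size of a minimal vertex cover of the forest $\Delta$, then $\reg(J(\Delta)^k)=kd$ for all $k\ge1$.
\end{thm}

\begin{proof}
Let $C$ be a minimal vertex cover. For each $i\in C$, some facet meets $C$ in $i$ alone, so $\prod_{i\in C}x_i^k$ is a minimal generator of $J(\Delta)^k$. On the other hand, $J(\Delta)^k$ is generated in degrees at most $kd$. Now apply Theorem \ref{Th-Powers} and Remark \ref{R-CL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-Linear}]
Being componentwise linear, $J(\Delta)^k$ has a linear resolution exactly when it is generated in one degree. This is so if $\Delta$ is unmixed, and the minimal generators $\prod_{i\in C}x_i^k$ found above give the converse. Thus (i) and (ii) are equivalent for each $k$. By the Eagon--Reiner theorem \cite[Theorem 3]{ER}, $S/I(\Delta)$ is Cohen--Macaulay exactly when $J(\Delta)$ has a linear resolution. The case $k=1$ therefore gives the equivalence of (ii) and (iii). Finally, a tree is unmixed exactly when it is grafted \cite[Corollary 7.8]{Faridi05}.
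\end{proof}

\begin{thebibliography}{99}

\bibitem{BKK} Bijender, A. Kumar and R. Kumar, \emph{Powers of vertex cover ideals of simplicial trees}, arXiv:2304.11630 (2023).

\bibitem{ER} J. A. Eagon and V. Reiner, \emph{Resolutions of Stanley--Reisner rings and Alexander duality}, J. Pure Appl. Algebra \textbf{130} (1998), 265--275.

\bibitem{Faridi04} S. Faridi, \emph{Simplicial trees are sequentially Cohen--Macaulay}, J. Pure Appl. Algebra \textbf{190} (2004), 121--136.

\bibitem{Faridi05} S. Faridi, \emph{Cohen--Macaulay properties of square-free monomial ideals}, J. Combin. Theory Ser. A \textbf{109} (2005), 299--329.

\bibitem{HVT} H. T. H\`a and A. Van Tuyl, \emph{Powers of componentwise linear ideals: the Herzog--Hibi--Ohsugi conjecture and related problems}, Res. Math. Sci. \textbf{9} (2022), Paper No. 22.

\bibitem{HHV} N. T. Hang, T. T. Hien and T. Vu, \emph{Depth of powers of cover ideals of path ideals}, arXiv:2611.25550 (2026).

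\bibitem{HH} J. Herzog and T. Hibi, \emph{Componentwise linear ideals}, Nagoya Math. J. \textbf{153} (1999), 141--153.

\bibitem{HBook} J. Herzog and T. Hibi, \emph{Monomial Ideals}, Graduate Texts in Mathematics 260, Springer, 2011.

\bibitem{HHO} J. Herzog, T. Hibi and H. Ohsugi, \emph{Powers of componentwise linear ideals}, in: Combinatorial Aspects of Commutative Algebra and Algebraic Geometry, Abel Symposia 6, Springer, 2011, 49--60.

\bibitem{HHTZ} J. Herzog, T. Hibi, N. V. Trung and X. Zheng, \emph{Standard graded vertex cover algebras, cycles and leaves}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6231--6249.

\bibitem{HT} J. Herzog and Y. Takayama, \emph{Resolutions by mapping cones}, Homology Homotopy Appl. \textbf{4} (2002), 277--294.

\bibitem{HKS} A. J. Hoffman, A. W. J. Kolen and M. Sakarovitch, \emph{Totally-balanced and greedy matrices}, SIAM J. Algebraic Discrete Methods \textbf{6} (1985), 721--730.

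\bibitem{Lubiw} A. Lubiw, \emph{Doubly lexical orderings of matrices}, SIAM J. Comput. \textbf{16} (1987), 854--879.

\bibitem{MM} F. Mohammadi and S. Moradi, \emph{Weakly polymatroidal ideals with applications to vertex cover ideals}, Osaka J. Math. \textbf{47} (2010), 627--636.

\bibitem{Namiq} M. R. Namiq, \emph{Regularity and linear quotients of powers of facet ideals of simplicial forests}, arXiv:2612.07297 (2026).

\bibitem{QB} A. A. Qureshi and S. Bandari, \emph{Componentwise linear ideals and exchange properties}, arXiv:2405.20645 (2024).

\bibitem{JZ} A. Soleyman Jahan and X. Zheng, \emph{Ideals with linear quotients}, J. Combin. Theory Ser. A \textbf{117} (2010), 104--110.

\bibitem{Sturmfels} B. Sturmfels, \emph{Four counterexamples in combinatorial algebraic geometry}, J. Algebra \textbf{230} (2000), 282--294.

\bibitem{VTV} A. Van Tuyl and R. H. Villarreal, \emph{Shellable graphs and sequentially Cohen--Macaulay bipartite graphs}, J. Combin. Theory Ser. A \textbf{115} (2008), 799--814.

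\bibitem{Woodroofe} R. Woodroofe, \emph{Vertex decomposable graphs and obstructions to shellability}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3235--3246.

\end{thebibliography}

\end{document}
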